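\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{move}{Move}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\tab}[2]{\left(\begin{smallmatrix}#1\\[1pt]#2\end{smallmatrix}\right)}
\newcommand{\Tab}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\newcommand{\cu}[1]{\,{}_{#1}\,}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}

\title{Labeled Rauzy classes of interval exchanges with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissy computed the degree of the covering of a reduced Rauzy diagram by a labeled one, for interval exchanges that preserve orientation. We compute it for all the other interval exchanges, those with flips.

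On $d$ letters the degree is $d!$ or $d!/2$, and we say exactly when each value occurs. There is no restriction on the genus or on marked points.

The proof also classifies the Rauzy classes with flips. They are determined by the degrees of the singularities, the degree of the left singularity, a parity, and hyperellipticity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rauzy induction \cite{Rauzy} renormalizes an interval exchange by inducing it on a shorter interval. Its combinatorial part acts on \emph{labeled} permutations, whose intervals carry names, and on \emph{reduced} permutations, where the names are forgotten. Each labeled Rauzy diagram covers a reduced one.

Boissy \cite{B:lab} found the degree of this covering for exchanges that preserve orientation. For a class in the stratum $\mathcal H(k_1^{n_1},\dots,k_r^{n_r})$ of genus $g$, with left singularity of degree $k_j$, it is
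$$
\varepsilon\,\frac{\prod_i n_i!\,(k_i+1)^{n_i}}{n_j(k_j+1)},
$$
with an explicit $\varepsilon\in\{1,\frac12,\frac1g\}$. He later described the group of the covering \cite{B:aut}. Fickenscher \cite{Fick} treated extended Rauzy classes, and Calderon and Salter \cite{CS} determined the whole topological monodromy of the nonhyperelliptic components in genus at least five. All these results concern orientable surfaces.

Nogueira \cite{Nog} extended Rauzy induction to exchanges \emph{with flips}, which reverse the orientation of some intervals. They are the return maps of flows on nonorientable surfaces. Their Rauzy graphs have been used to build minimal examples \cite{GLMPZ} and to bound the dimension of the set of minimal maps \cite{ST}. For few intervals, they have been explored by computer \cite{HPR,LS}. To our knowledge, neither the degree of the covering nor the list of classes was known in general.

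The new difficulty is that a Rauzy move with flips need not lie on a closed path. Almost every exchange with flips has a periodic point \cite{Nog}, so one cannot use recurrence to turn paths in a moduli space into Rauzy paths. We call \emph{Rauzy class} a strongly connected component of the Rauzy graph in which every letter wins. These are exactly the components in which exchanges without connection end up (Lemma~\ref{lem:keane}). Without flips, they are the usual Rauzy classes. See Remark~\ref{rem:weak} for the undirected notion.

A Rauzy class with flips defines flat nonorientable surfaces. A singularity has \emph{degree} $k\geq0$ if its angle is $2\pi(k+1)$. We write $k_0$ for the degree of the singularity at the left end of the interval, and $k_1,\dots,k_m$ for the other degrees, listed with multiplicity. We call $(k_0;k_1,\dots,k_m)$ the \emph{data} of the class. The number of letters is $d=1+\sum_{i=0}^m(k_i+1)$.

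Flipped letters are written with a bar. For $d\geq4$, set
$$
H_d=\begin{pmatrix}
a\ \ \bar x\ \ \bar y\ \ u_1\cdots u_{d-4}\ \ z\\
z\ \ u_{d-4}\cdots u_1\ \ \bar x\ \ \bar y\ \ a
\end{pmatrix}.
$$

\begin{theorem}\label{MT}
Let $R_{lab}$ be a labeled Rauzy class with flips on $d$ letters, with data $(k_0;k_1,\dots,k_m)$, and let $R$ be its reduced class. The group of renamings that preserve $R_{lab}$ is the alternating or the symmetric group on the $d$ letters. More precisely,
$$
\frac{|R_{lab}|}{|R|}=\varepsilon\, d!,
$$
where:
\begin{itemize}
\item $\varepsilon=\frac12$ if $k_1,\dots,k_m$ are pairwise distinct and all congruent to $2$ modulo $4$. This includes the case $m=0$.
\item $\varepsilon=\frac12$ if $R$ contains $H_d$.
\item $\varepsilon=1$ otherwise.
\end{itemize}
\end{theorem}

Together with \cite{B:lab}, this gives the degree for every Rauzy class of interval exchanges, whether or not they preserve orientation. We do not treat the linear involutions of \cite{DN}.

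The proof yields the following analogue of the classification of Kontsevich--Zorich \cite{KZ} and Boissy \cite{B:rc}.

\begin{theorem}\label{th:class}
Let $k_0,\dots,k_m\geq0$ and $n=k_0+\dots+k_m$. The reduced Rauzy classes with flips and data $(k_0;k_1,\dots,k_m)$ are the following, and they are distinct.
\begin{itemize}
\item If $n\geq3$, there are two nonhyperelliptic classes when $k_1,\dots,k_m$ are all even, and one otherwise.
\item If $n\geq2$ is even and the list of nonzero degrees is $(n)$ or $(\frac n2,\frac n2)$, there is one hyperelliptic class. If no degree is zero, it is the class of $H_d$.
\end{itemize}
\end{theorem}

For instance, there is one reduced class on four letters, with degree $12$. On five letters there are five. The class with data $(2;0)$ has degree $120$. The classes with data $(0;2)$ and $(1;1)$, and the two with data $(3)$, have degree $60$.

As in \cite{B:lab}, we mark the horizontal separatrices. With flips, the letters no longer name separatrices, but the sign of a renaming can still be read from them (Lemma~\ref{lem:sign}). The key step is Proposition~\ref{prop:core}: every class comes from the four-letter permutation $K=H_4$ by inserting letters. The closed paths through $K$ then replace recurrence.

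Two other ideas are borrowed. Lifting Rauzy paths from a subpermutation, while keeping track of the gaps between letters, is the boosted dynamics and labelling method of De Mourgues and Sportiello \cite{DMS,DM}. The induction by merging singularities follows \cite{KZ}. All the computations below can be checked by hand.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Labeled and reduced exchanges with flips}
Let $\A$ be an alphabet with $d\geq2$ letters. A \emph{labeled permutation} is a table with two rows, each listing the letters once, together with a set of \emph{flipped} letters. A \emph{reduced permutation} is a labeled one up to renaming. Two letters \emph{cross} if their orders in the two rows differ. A letter is \emph{inner} if it is neither first nor last in either row.

Positive lengths $(\lambda_\alpha)$ define an exchange $T$ of an open interval $I$. The top row gives the order of the open intervals $I_\alpha$, and the bottom row gives the order of their images. The map $T$ is an isometry on $I_\alpha$, and reverses its orientation when $\alpha$ is flipped.

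The $d-1$ points between the intervals $I_\alpha$ are the \emph{top cusps}. Those between the intervals $T(I_\alpha)$ are the \emph{bottom cusps}. In the table, a cusp is a gap between consecutive letters. A \emph{connection} is an orbit segment, possibly of length zero, from a bottom cusp to a top cusp.

\subsection{Rauzy induction}
Suppose that the last top cusp and the last bottom cusp are distinct. A \emph{Rauzy step} cuts $I$ at the rightmost cusp, and takes the first return map to the left part. The longer of the two last letters is the \emph{winner}, and the other is the \emph{loser}. The move is denoted by $\mathsf t$ or $\mathsf b$, according to the row that ends with the winner. In the other row:
\begin{itemize}
\item if the winner is unflipped, the loser is put just after it;
\item if the winner is flipped, the loser is put just before it, and changes from flipped to unflipped or conversely.
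\end{itemize}
The cusp at which we cut is replaced by its image under $T^{\pm1}$, which is the new cusp between the winner and the loser. Its left and right are exchanged when the winner is flipped. The other cusps stay in place. A move with an unflipped winner rotates the letters that follow the winner, so it lies on a closed path.

\begin{definition}
A \emph{labeled Rauzy class} $R_{lab}$ is a strongly connected component of the graph of Rauzy moves in which every letter wins along some arrow. Its image $R$ among reduced permutations is a \emph{reduced Rauzy class}.
\end{definition}

The \emph{group} $G$ of a strongly connected component consists of the renamings that preserve it. A closed path of reduced permutations lifts to a path from $\pi$ to a renaming of $\pi$, and some power of it lifts to a closed path. Hence $G$ is the set of renamings obtained in this way, and $|R_{lab}|/|R|=|G|$. The presence of a flipped letter is preserved by the moves.

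The \emph{mirror} reverses both rows, that is, the orientation of $I$. An \emph{extended path} is a sequence of Rauzy moves and mirrors. A \emph{descendant} of $T$ is obtained from $T$ by Rauzy steps and mirrors. It is the first return map to an oriented subinterval $J$. Its cusps are the first points in $J$ of the backward orbits of the top cusps and of the forward orbits of the bottom cusps. It has a connection if and only if $T$ has one. Any lengths at the end of an extended path can be pulled back to its start.

The next lemma is proved as in the case without flips \cite{MMY}.

\begin{lemma}\label{lem:keane}
An exchange has no connection if and only if its Rauzy path is infinite and every letter wins infinitely often. In that case the Rauzy intervals shrink to a point, and there is no periodic point.

Every element $\pi$ of a Rauzy class lies on a closed path with positive matrix. It is the permutation of an exchange without connection whose Rauzy path is periodic.
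\end{lemma}

\begin{proof}
Without connection, the path is infinite. Call a letter idle if it wins finitely often. Its length is eventually constant, so it also loses finitely often. Its position in each row is then nondecreasing, hence eventually constant. From then on, every winner is to the right of the idle letters in both rows, and stays so. The idle letters thus end up in the first places of both rows. If there is one, this gives a connection.

Now let every letter win infinitely often. Fix a time and a letter $\alpha$. Consider the set of letters whose intervals, at a later time, visit $I_\alpha$ before returning. This set increases, and the loser joins it whenever the winner belongs to it. When the winner changes, the former winner loses. So the set eventually contains all the letters, and the matrix relating the lengths becomes positive. Hence the intervals shrink to a point. A connection or a periodic orbit would meet all of them, which is impossible.

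For the last statement, take a large power of a closed path in which every letter wins, and use the Perron--Frobenius eigenvector of its matrix as lengths.
\end{proof}

\subsection{Sides and suspension data}
Take rectangles $I_\alpha\times[0,h_\alpha]$. Glue the base of each one to $I_\alpha$, and its top to $T(I_\alpha)$ by means of $T$. This gives a surface with vertical boundary. We only consider permutations for which every boundary circle contains a cusp. This holds when $T$ has no periodic point, and it is preserved by extended paths.

The cusps cut the boundary into $2d-2$ \emph{sides}, each of which joins a top cusp to a bottom cusp. The \emph{root} is the side through the left end of $I$. Let $\sigma_t$ be the involution that exchanges the two sides at each top cusp, and define $\sigma_b$ likewise.

A \emph{side system} $\Sigma$ is a finite set with two involutions $\sigma_t,\sigma_b$ without fixed points. We write $\Sigma(\pi)$ for that of $\pi$. The orbits are \emph{cycles}. A cycle with $2k+2$ sides has \emph{degree} $k$, and is a \emph{marked point} if $k=0$. The list of degrees is the \emph{type} of $\Sigma$, and their sum is its \emph{total degree}. If the sides of a cycle are numbered modulo $2k+2$, its automorphisms are the \emph{rotations} $i\mapsto i+2j$ and the \emph{reflections} $i\mapsto 2j+1-i$. They act simply transitively on its sides.

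We adapt the zippered rectangles of Veech \cite{Veech}. A \emph{suspension datum} consists of heights $h_\alpha>0$ and of a number $\eta(c)>0$ for each cusp, such that a side with ends $c,c'$ has length $\eta(c)+\eta(c')$. At each cusp $c$, glue the two sides together along the length $\eta(c)$. We get a closed flat surface $M$ with an oriented vertical direction. A cycle of degree $k$ gives a singularity of degree $k$, and each side carries exactly one horizontal separatrix.

A Rauzy step cuts the rectangle of the winner $\alpha$ along the vertical segment that starts at the rightmost cusp $c$. This extends two sides, and identifies the old side system with the new one. The root is preserved. If we add $h_\alpha$ to $\eta(c)$ and to the height of the loser, then $M$ and the separatrix carried by each side are unchanged. The mirror also preserves $M$ and the side system, but it may change the root.

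%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rauzy diagrams and framed permutations}

\subsection{Framed permutations}

\begin{definition}
A \emph{framed permutation} on $\Sigma$ is a reduced permutation $\pi$ with an isomorphism $\Sigma\to\Sigma(\pi)$. Frames are carried along extended paths. Two framed permutations are \emph{equivalent}, written $\pi\approx\pi'$, if there are extended paths from each to the other. We call $\pi$ \emph{recurrent} if it is equivalent to an element of a Rauzy class.
\end{definition}

A \emph{class on $\Sigma$} is an equivalence class for $\approx$. The group $\mathrm{Aut}(\Sigma)$ acts on these classes. If an extended path is closed without frames, then some power of it is closed with frames. So its vertices are all equivalent.

\begin{proposition}\label{prop:root}
\begin{enumerate}
\item A recurrent $\pi$ is the permutation of an exchange without connection whose descendants all have permutations equivalent to $\pi$.
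\item Suppose that $\pi\approx\pi_0$ have the same root, and that each lies in a Rauzy class. Then there are Rauzy paths of framed permutations from each to the other.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ have no connection, and let $T',T''$ be descendants with the same root. We claim that their Rauzy paths eventually coincide, with their frames.

Let $J'_\ell$ and $J''_\ell$ be the initial segments of length $\ell$ of their intervals. The two left ends lie on the same side, extended vertically. Up to exchanging $T'$ and $T''$, there is therefore $N\geq0$ such that $T^N$ maps $J'_\ell$ onto $J''_\ell$, left end to left end, for all small $\ell$. For small $\ell$, the intervals $T^jJ'_\ell$ with $0\leq j\leq N$ are disjoint and contain no cusp. An orbit that meets one of them runs through all of them.

Thus $T^N$ conjugates the two first return maps. It also matches the first points at which the orbit of any given cusp meets $J'_\ell$ and $J''_\ell$. The rightmost of these first points is the end of the first Rauzy interval shorter than $\ell$. So the two inductions reach the same exchange with the same frame, which proves the claim.

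Now let $\pi\approx\pi_0$, with $\pi_0$ in a Rauzy class. Let $T_0$ be the exchange given by Lemma~\ref{lem:keane} for $\pi_0$. Pulling back its lengths, we get an exchange $T$ with permutation $\pi$ that has $T_0$ as a descendant. If the roots agree, the claim shows that the Rauzy path of $T$ reaches $\pi_0$. By symmetry, this proves (2).

For (1), let $T'$ be a descendant of $T$, and let $s$ be the root of $T_0$. After a mirror if necessary, $s$ lies on the left of some cusp of $T'$. Apply Rauzy steps until the interval is cut at this cusp, and then apply the mirror. The result has root $s$, so its Rauzy path reaches $\pi_0$. Hence the permutation of $T'$ is equivalent to $\pi$.
\end{proof}

\subsection{Inserting letters}
A \emph{pair} of $\Sigma$ is a set $p=\{s,s'\}$ of two sides with no common cusp. The side system $\Sigma/p$ is obtained by removing $s$ and $s'$, and matching $\sigma_ts$ with $\sigma_ts'$ and $\sigma_bs$ with $\sigma_bs'$. There are three cases.
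\begin{itemize}
\item If $s$ and $s'$ lie in different cycles, these cycles merge and the total degree is unchanged. We call $p$ \emph{joining}.
\item If they lie in one cycle at even distance, the two arcs between them form one cycle, in which one arc is reversed. The total degree drops by $1$.
\item If they lie in one cycle at odd distance, each arc becomes a cycle. The total degree drops by $2$.
\end{itemize}

The two vertical edges of the rectangle of an inner letter form a pair $p$, and deleting this letter replaces $\Sigma$ by $\Sigma/p$. Conversely, let $\rho$ be framed on $\Sigma/p$. There is a unique way to insert a letter at the two merged cusps so as to get a framed permutation on $\Sigma$ in which the new letter has sides $p$. We denote the result by $p^*\rho$. Since two letters can be deleted in either order, we have $p^*p'^*\rho=p'^*p^*\rho$.

\begin{lemma}\label{lem:lift}
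\begin{enumerate}
\item If $\rho\approx\rho'$, then $p^*\rho\approx p^*\rho'$.
\item Let $\rho$ be obtained from $\pi$ by deleting letters, none of which is last in a row. A closed Rauzy path of framed permutations at $\rho$ lifts to a closed Rauzy path of reduced permutations at $\pi$, with the same winners. It induces the same renaming, extended by the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The deleted letters form words, placed at the cusps of $\rho$ or at the start of a row. To lift a move, let its winner beat its loser, and then every letter of the word that preceded the loser. This word follows its cusp. If the winner is flipped, the word is reversed and its letters change sign. The other words do not move. So the inserted letters stay attached to the side system of $\rho$ in the same way. This is also true for the mirror, and both statements follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
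\section{Invariants of framed permutations}

\subsection{Sign and parity}
An oriented top cusp is a couple $(s,\sigma_ts)$. Let $E_t$ be the real vector space spanned by these couples, with the relations $(\sigma_ts,s)=-(s,\sigma_ts)$. Define $E_b$ likewise. For $g\in\mathrm{Aut}(\Sigma)$, let $\delta_t(g)$ and $\delta_b(g)$ be its determinants on $E_t$ and $E_b$.

A cycle of degree $k$ has $k+1$ cusps of each kind. A reflection reverses their orientations along the cycle and fixes two cusps, one of each kind when $k$ is even. This gives the following values.
\begin{equation}\label{eq:det}
\begin{array}{l|c|c}
g&\delta_t(g)&\delta_t(g)\delta_b(g)\\ \hline
\text{rotation $i\mapsto i+2$ of a cycle of degree $k$}&(-1)^k&1\\
\text{reflection of a cycle of even degree $k$}&(-1)^{k/2+1}&1\\
\text{reflection of a cycle of odd degree}&\pm1&-1\\
\text{involution exchanging two cycles of degree $k$}&(-1)^{k+1}&1
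\end{array}
\end{equation}

Let $\pi$ be labeled and framed. List the letters of the top row, and then the top cusps, from left to right. Orient each cusp from left to right. This defines an orientation $o_t$ of $\mathbb R^\A\oplus E_t$. Define $o_b$ likewise. Their product is an orientation $q(\pi)$ of $E_t\oplus E_b$ that does not depend on the labels. We call it the \emph{parity} of $\pi$. It takes two values on a given $\Sigma$, and $g$ multiplies it by $\delta_t(g)\delta_b(g)$.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item If a closed Rauzy path of reduced permutations induces the renaming $\nu$ and the automorphism $g$ of the side system, then $\mathrm{sgn}(\nu)=\delta_t(g)$.
\item The parity is constant along extended paths.
\item We have $q(p^*\rho)=q(p^*\rho')$ if and only if $q(\rho)=q(\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $j$ letters follow the winner in the row that changes. The move permutes $j$ cusps cyclically. If the winner is unflipped, it permutes $j$ letters cyclically. Otherwise it permutes $j+1$ letters cyclically, and reverses one cusp. So $o_t$ and $o_b$ are preserved. The mirror multiplies both by the same sign. This proves (1) and (2).

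Let $p=\{s,s'\}$. Identify the merged cusp $(\sigma_ts,\sigma_ts')$ with $(\sigma_ts,s)+(s',\sigma_ts')$. Then $E_t(\Sigma)=\mathbb Rf\oplus E_t(\Sigma/p)$, where $f=(\sigma_ts,s)+(\sigma_ts',s')$. If the letter is inserted at the $i$-th top cusp, then moving it to the front of the letters and $f$ to the front of the cusps gives the sign $(-1)^i(-1)^{i-1}$. This sign does not depend on $\rho$. The same holds in the bottom row, which proves (3).
\end{proof}

\subsection{Two constraints coming from suspensions}
A permutation is \emph{standard} if it has the form $\tab{a\,U\,z}{z\,V\,a}$, with $a$ and $z$ unflipped. Consider a suspension datum for it. For an inner letter $\alpha$, let $\tau_\alpha$ be the increment of $\eta$ across $\alpha$ in the top row. The two sides of $\alpha$ have equal length. So the increment in the bottom row is $-\tau_\alpha$ if $\alpha$ is unflipped, and $\tau_\alpha$ if it is flipped.

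The two remaining sides have length $h_a+h_z$. One joins the first cusps of the two rows, and the other joins the last ones. Adding all the increments therefore gives
\begin{equation}\label{eq:tau}
\sum_{\alpha\text{ flipped}}\tau_\alpha=0 .
\end{equation}

One suspension datum is given by $\eta=1$, $h_a=h_z=1$, and $h_\alpha=2$ for the inner letters. We call it the \emph{cylinder datum}. Its horizontal saddle connections are $I$ and the midlines of the inner rectangles. Their complement is one cylinder, whose boundary circles read $(U\,I)$ and $(I\,V)$.

A \emph{block} is a set of flipped letters that are consecutive in both rows and come in opposite orders. For any suspension datum, the rectangles of a block are glued into one rectangle, with marked points inside.

\begin{proposition}\label{prop:block}
A standard permutation whose flipped letters form one nonempty block is not recurrent.
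\end{proposition}

\begin{proof}
Otherwise it lies on a closed extended path with positive matrix. Let $T$ follow this path, and let $J$ be the final interval. Then $|J|\leq\lambda_\alpha$ for all $\alpha$. With the cylinder datum for $T$, every horizontal saddle connection has length at least $|J|$.

Apply \eqref{eq:tau} at the end of the path. It shows that the singularities on the two outer sides of the block are at the same height. They are joined by a horizontal segment shorter than $J$, a contradiction.
\end{proof}

A \emph{symmetry} of $\Sigma$ is an involution $\iota$ without fixed point, with $\iota\sigma_t=\sigma_b\iota$, such that $\iota$ and $\sigma_t$ generate a transitive group. Suppose that $\Sigma$ has a symmetry and $2d-2$ sides. If $d$ is even, then $\Sigma$ is one cycle and $\iota$ is the antipodal map. If $d$ is odd, then $\Sigma$ consists of two cycles exchanged by $\iota$. In both cases $(\Sigma,\iota)$ is unique up to isomorphism, and the automorphisms that commute with $\iota$ are transitive on the sides.

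Turning the table $H_d$ by a half-turn only exchanges the names $x$ and $y$. This defines a symmetry $\iota$ of $\Sigma(H_d)$, which exchanges the two sides of each $u_i$.

\begin{proposition}\label{prop:rigid}
Let $d\geq5$ be odd, and let $H$ be obtained from $H_d$ by replacing $\bar x$ with a block. The automorphism induced by any closed extended path at $H$ commutes with $\iota$ on the two cycles of positive degree.
\end{proposition}

\begin{proof}
We write $x$ for the whole block, and forget the marked points in the suspension. Choose lengths with $\lambda_x=\lambda_y$ at the end of the path, and pull them back. Choose the cylinder datum at the start, and carry it forward. We get two descriptions of one surface $M$.

In the final description, number the top cusps $c_i$ and the bottom cusps $c'_i$ from the left. By \eqref{eq:tau} we have $\tau_x=-\tau_y$. It follows that $\eta(c'_{d-i})-\eta(c_i)$ does not depend on $i$. In particular
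$$
h_x=\eta(c_1)+\eta(c'_{d-2})=\eta(c_2)+\eta(c'_{d-1})=h_y .
$$
Sliding the interval vertically adds a constant to $\eta$ at the bottom cusps and subtracts it at the top cusps. So we may assume that $\eta(c'_{d-i})=\eta(c_i)$. The half-turn of the table is then realized by an isometry $j$ of $M$ that reverses the vertical direction. It is a half-turn about the center of each of the $d-2\geq3$ unflipped rectangles.

In the initial description, $j$ preserves the horizontal cylinder and exchanges its boundary circles. The orientation of the cylinder extends across all the horizontal saddle connections except $x$ and $y$. If $j$ reversed this orientation, it could be a half-turn about two regular points at most, the midpoints of $x$ and $y$. So $j$ is a half-turn of the cylinder. Since it preserves $\{x,y\}$, it acts on the separatrices as the half-turn of the initial table. The two tables therefore define the same symmetry.
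\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Number of classes of framed permutations}

\subsection{The permutation $K$}
Let $K=H_4$. The path $\mathsf{ttbtbtbtb}$ from $K=K_0$ is shown below. The cusps are numbered, and a prime marks a cusp whose left and right have been exchanged.
\begin{align*}
K_0&=\Tab{a\cu1\bar x\cu2\bar y\cu3 z}{z\cu4\bar x\cu5\bar y\cu6 a}&
K_1&=\Tab{a\cu1\bar x\cu2\bar y\cu3 z}{z\cu6 a\cu4\bar x\cu5\bar y}\\
K_2&=\Tab{a\cu1\bar x\cu2\bar y\cu3 z}{z\cu5\bar y\cu6 a\cu4\bar x}&
K_3&=\Tab{a\cu1\bar z\cu{3'}\bar x\cu2\bar y}{\bar z\cu5\bar y\cu6 a\cu4\bar x}\\
K_4&=\Tab{a\cu1\bar z\cu{3'}x\cu2\bar y}{\bar z\cu5 x\cu{4'}\bar y\cu6 a}&
K_5&=\Tab{a\cu2\bar y\cu1\bar z\cu{3'}x}{\bar z\cu5 x\cu{4'}\bar y\cu6 a}\\
K_6&=\Tab{a\cu2\bar y\cu1\bar z\cu{3'}x}{\bar z\cu5 x\cu6 a\cu{4'}\bar y}&
K_7&=\Tab{a\cu2\bar x\cu3\bar y\cu1\bar z}{\bar z\cu5\bar x\cu6 a\cu{4'}\bar y}\\
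K_8&=\Tab{a\cu2\bar x\cu3 y\cu1\bar z}{y\cu4\bar z\cu5\bar x\cu6 a}&
K_9&=\Tab{a\cu1\bar z\cu2\bar x\cu3 y}{y\cu4\bar z\cu5\bar x\cu6 a}
\end{align*}
The side system of $K$ is a hexagon, whose cusps come in the cyclic order $1,4,2,6,3,5$.

\begin{lemma}\label{lem:K}
The permutation $K$ lies in a Rauzy class whose group contains the alternating group. All the frames of $K$ are equivalent.
\end{lemma}

\begin{proof}
Every letter wins along the path, and $K_9$ is $K_0$ renamed by a $3$-cycle on $x,y,z$. Exchanging the rows of $K$ only exchanges the names $a$ and $z$. This gives a second closed path, which induces a $3$-cycle on $a,x,y$. The two cycles generate the alternating group.

The automorphism group of the hexagon is the symmetric group on the three top cusps. Up to renaming, the mirror of $K_0$ is $K_0$, which gives the transposition $(1\,3)$. The mirror of $K_2$ is $K_5$, with the top cusps in the order $3,2,1$ instead of $2,1,3$. This gives a $3$-cycle.
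\end{proof}

A permutation is \emph{cored} if it is obtained from $K$ by insertions. Equivalently, it is standard and has two flipped letters that do not cross. Once a copy of $K$ is chosen, we call it the \emph{core}, and the other letters are \emph{extra}. The six sides that do not belong to an extra letter are the \emph{core sides}. A class is \emph{cored} if it contains a cored permutation.

\begin{proposition}\label{prop:alt}
Every cored permutation lies in a Rauzy class, and the group of this class contains the alternating group.
\end{proposition}

\begin{proof}
Call a set of four letters \emph{active} in a permutation if it contains the last letters of both rows, and if deleting the other letters leaves an element of the reduced Rauzy class of $K$. In that class, closed Rauzy paths fix the root, and hence the frame. By Lemmas~\ref{lem:lift} and~\ref{lem:K}, the letters of an active set all win in the strongly connected component, and their even permutations belong to its group.

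The core is active. It is enough to find, for each extra letter $u$, an active set that consists of $u$ and three core letters, at some vertex of the lift of the path $K_0,\dots,K_9$. The other extra letters can be ignored.

If $u$ is flipped and does not cross both $\bar x$ and $\bar y$, then deleting one of $\bar x,\bar y$ leaves $K_0$. Up to exchanging the rows, the remaining cases are the following.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|c|l}
\text{$u$ in $K_0$, and its cusps}&\text{vertex of the lift}&\text{delete}&\text{result}\\ \hline
\text{unflipped, }1,4&K_1:\ \tab{a\,u\,\bar x\,\bar y\,z}{z\,a\,u\,\bar x\,\bar y}&a&K_1\\
\text{unflipped, }2,5&K_4:\ \tab{a\,\bar z\,x\,u\,\bar y}{\bar z\,u\,x\,\bar y\,a}&x&K_4\\
\text{unflipped, }3,6&K_4:\ \tab{a\,\bar z\,\bar u\,x\,\bar y}{\bar z\,x\,\bar y\,\bar u\,a}&z&K_8\\
\text{unflipped, }2,4&K_4:\ \tab{a\,\bar z\,x\,\bar u\,\bar y}{\bar z\,x\,\bar u\,\bar y\,a}&z&K_1\text{, rows exchanged}\\
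\text{unflipped, }3,4&K_4:\ \tab{a\,\bar z\,u\,x\,\bar y}{\bar z\,x\,u\,\bar y\,a}&x&K_4\\
\text{unflipped, }3,5&K_4:\ \tab{a\,\bar z\,\bar u\,x\,\bar y}{\bar z\,\bar u\,x\,\bar y\,a}&z&K_4\\
\text{flipped, }1,6&K_3:\ \tab{a\,\bar u\,\bar z\,\bar x\,\bar y}{\bar z\,\bar y\,\bar u\,a\,\bar x}&z&K_7
\end{array}
$$
Each result lies on one of the two closed paths in the proof of Lemma~\ref{lem:K}.
\end{proof}

\subsection{Finding a core}

\begin{proposition}\label{prop:core}
Every recurrent permutation with flips is equivalent to a cored one.
\end{proposition}

\begin{proof}
\emph{Step 1: reaching a standard permutation.}
Take a closed path in the Rauzy class along which every letter wins. Some winner is flipped, since otherwise no sign would change and the flipped letters would never win. Each such move changes the number of flipped letters by one, so some move lowers it. After this move, the loser $a$ is unflipped and does not cross the winner, which is flipped.

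For $\gamma\neq a$, let $f(\gamma)\in\mathbb Z/2$ be the sum of the indicators of ``$\gamma$ crosses $a$'' and ``$\gamma$ is flipped''. We have just seen that $f\neq0$. A move with winner $\alpha\neq a$ and loser $\beta\neq a$ replaces $f(\beta)$ by $f(\beta)+f(\alpha)$, and keeps the other values. The mirror keeps $f$. So these operations preserve $f\neq0$.

Take the exchange of Proposition~\ref{prop:root}(1). Apply Rauzy steps until $a$ is last in a row, then the mirror, then Rauzy steps until $a$ is again last in a row. After one more mirror if necessary, we reach an equivalent permutation $\tab{a\,U}{V\,a}$. Every other letter now crosses $a$. As $f\neq0$, one of them is unflipped.

The move $\mathsf b$ rotates $U$, and the conjugate of $\mathsf t$ by the mirror rotates $V$. So we may treat $U$ and $V$ as cyclic words. Cutting them at any unflipped letter gives a standard permutation. We are done if some unflipped letter and two flipped letters have the same cyclic order in $U$ and in $V$.

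Suppose that there is no such triple. Starting from any unflipped letter, the flipped letters then come in opposite orders in $U$ and $V$. So we can write
$$
U=\bar x_1U_1\cdots\bar x_rU_r,\qquad V=V_r\bar x_r\cdots V_1\bar x_1,
$$
where $U_i$ and $V_i$ consist of the same unflipped letters. By Proposition~\ref{prop:block}, at least two of the words $U_i$ are nonempty.

\emph{Step 2: excluding periodic orbits.}
We claim that there are letters $u,w,v$ in some $U_i$ such that $u$ precedes $w$ in both $U_i$ and $V_i$, and $v$ lies between them in exactly one of these words.

Otherwise, whenever $u$ precedes $w$ in both words, the factor from $u$ to $w$ is the same in both. Each $V_i$ is then obtained by cutting $U_i$ into factors and reversing the order of the factors. Let $T$ be any exchange with permutation $\tab{a\,U}{V\,a}$, and let $S_0$ be the reflection of $I$. The map $S=S_0T$ reflects $I_a$ and each factor in place, and is the identity on the flipped intervals. It is an involution, so $STS=T^{-1}$.

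By Poincar\'e recurrence, there are $\xi$ and $N>0$ such that $\xi$ and $T^N\xi$ lie in a flipped interval. Then $T^{-N}\xi=ST^NS\xi=T^N\xi$. Thus every such $T$ has a periodic point. This contradicts Proposition~\ref{prop:root}(1) and Lemma~\ref{lem:keane}, and proves the claim.

\emph{Step 3: creating the triple.}
Cut at an unflipped letter $z$ outside $U_i$. Lift the path $\mathsf{ttbtb}$ from the subpermutation on $a,u,w,z$. This leads
$$
\text{from}\quad\Tab{a\ C\ u\ A\ w\ B\ z}{z\ C'\,u\ A'\,w\ B'\,a}
\quad\text{to}\quad
\Tab{a\ A\ w\ C\ u\ B\ z}{z\ A'\,w\ C'\,u\ B'\,a}.
$$
All the winners are unflipped, so the two permutations are equivalent.

Put $\bar x=\bar x_i$ and $\bar y=\bar x_{i+1}$, with indices modulo $r$. The letter $\bar x$ lies in $C$ and $B'$, and $\bar y$ lies in $B$ and $C'$. Suppose that $v$ lies in $A$. In the bottom row, it then lies in $C'$ after $\bar y$, or in $B'$ before $\bar x$. The new rows contain $v,\bar x,\bar y$ and $\bar y,v,\bar x$, in these orders. If instead $v$ lies in $A'$, they contain $\bar x,v,\bar y$ and $v,\bar y,\bar x$. In both cases the cyclic orders agree.
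\end{proof}

\subsection{Three elementary moves}
A cored permutation on five letters has type $(2,0)$, $(1,1)$ or $(3)$. If $\Sigma/p$ is a hexagon, the class of $p^*K$ does not depend on the frame of $K$, by Lemma~\ref{lem:K}. In this subsection we denote it by $[p]$. A relation between such classes implies all its images under $\mathrm{Aut}(\Sigma)$.

\begin{move}\label{move1}
In type $(2,0)$, all the joining pairs give the same class.
\end{move}

\begin{proof}
Let $\{e,e'\}$ be the marked point. Take an inner letter of some $K_i$, with sides $s$ and $s'$, and divide its interval in two. Deleting either half gives $K_i$ back, so $[s,e]=[s',e']$. The sides of $\bar x$ in $K_0$ are at distance $2$, and those of $x$ in $K_4$ are at distance $3$. Hence $[s,e]=[s+2,e']=[s+3,e']$ for all $s\in\mathbb Z/6$, and likewise with $e$ and $e'$ exchanged. Using the first relation three times gives $[s,e]=[s,e']$. The result follows.
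\end{proof}

\begin{move}\label{move2}
In type $(1,1)$, every joining pair satisfies $[s,s']=[\sigma_ts,\sigma_bs']$.
\end{move}

\begin{proof}
The permutation $\tab{a\,\bar z\,x\,u\,\bar y}{\bar z\,u\,x\,\bar y\,a}$ has type $(1,1)$, and deleting $u$ or $x$ leaves $K_4$. If $s$ and $s'$ are the left and right sides of $u$, the sides of $x$ are $\sigma_ts$ and $\sigma_bs'$. Finally, $\mathrm{Aut}(\Sigma)$ is transitive on ordered joining pairs.
\end{proof}

\begin{move}\label{move3}
In type $(3)$, fix a parity $q$. Call a pair $p$ at even distance \emph{good} if $[p]$ has parity $q$. The sides can be numbered cyclically so that the good pairs are
$$
\{7,1\},\ \{1,3\},\ \{3,5\},\ \{5,7\},\ \{0,4\},\ \{2,6\}.
$$
They all give the same class.
\end{move}

\begin{proof}
In $\tab{a\,\bar x\,\bar y\,\bar u\,z}{z\,\bar x\,\bar y\,\bar u\,a}$, number the sides so that the root is $4$. The sides of $\bar x,\bar y,\bar u$ are $\{7,1\}$, $\{2,6\}$, $\{3,5\}$. Deleting any of these letters leaves $K$. So these three pairs give one class $\C$. The rotation $i\mapsto i+2$ exchanges $\C$ with the class $\C'$ given by $\{1,3\}$, $\{0,4\}$ and $\{5,7\}$.

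The path $\mathsf{ttbtbbtb}$ leads from this permutation to $\tab{a\,\bar z\,u\,\bar y\,x}{x\,\bar z\,\bar y\,u\,a}$. There, deleting $u$ leaves $K$. The root is still $4$, and the sides of $u$ are $\{1,3\}$ or $\{5,7\}$. So there is a path from $\C$ to $\C'$. Its image under the rotation leads back, and $\C=\C'$.

A reflection maps these six pairs to the six other pairs at even distance. By \eqref{eq:det}, it changes the parity.
\end{proof}

By Lemma~\ref{lem:lift}, the three moves can be applied to one extra letter of any cored permutation. We delete the other extra letters, apply the move, and insert them again.

\begin{lemma}\label{lem:side}
Every side $s$ of a cored permutation is the root of an equivalent cored permutation. The two can be taken to share at least four core sides.
\end{lemma}

\begin{proof}
If $s$ belongs to an extra letter, one of the moves replaces the pair of this letter by a pair that avoids $s$. Now $s$ is a core side, and Lemma~\ref{lem:K} makes it the root.
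\end{proof}

Let $\Sigma=\Sigma_0\sqcup\{e,e'\}$, where $\{e,e'\}$ is a marked point. For $s\in\Sigma_0$, the system $\Sigma/\{s,e\}$ is $\Sigma_0$, with $e'$ in the place of $s$.

\begin{lemma}\label{lem:marked}
Every cored permutation on $\Sigma$ is $\{s,e\}^*\rho$ or $\{s,e'\}^*\rho$, for some $s$ and some cored $\rho$ on $\Sigma_0$. Its class depends only on the class of $\rho$.
\end{lemma}

\begin{proof}
The marked point disappears when the extra letters are deleted. So one of them has exactly one side in $\{e,e'\}$. This proves the first statement. By Move~\ref{move1}, the class is the same for $e$ and $e'$ and for all core sides $s$ of $\rho$. Lemma~\ref{lem:side} extends this to all $s$.
\end{proof}

We call this operation on classes \emph{adding a marked point}. Two marked points can be added along different sides, so the order in which they are added does not matter. The resulting class is therefore preserved by every automorphism that preserves the initial class.

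\subsection{Counting the classes}
A permutation is \emph{twisted} if it is obtained by insertions from a cored permutation of type $(3)$. Its class is then called \emph{nonhyperelliptic}.

\begin{proposition}\label{prop:twisted}
If $\Sigma$ has total degree $n\geq3$, it carries exactly one nonhyperelliptic class of each parity.
\end{proposition}

\begin{proof}
We use induction on the number $d$ of letters. The case $d=5$ is Move~\ref{move3}. Let $d\geq6$, and fix a parity $q$.

Call a pair $p$ \emph{admissible} if $\Sigma/p$ has total degree at least $3$. Such pairs exist. By induction and Lemma~\ref{lem:sign}(3), the permutations $p^*\rho$ of parity $q$ with $\rho$ twisted exist and lie in one class. We now denote this class by $[p]$. Every twisted permutation of parity $q$ lies in some $[p]$, so we must show that these classes coincide.

If $p'$ is an admissible pair of $\Sigma/p$, we say that $p$ and $p'$ are \emph{linked}. In that case $[p]=[p']$, because both classes contain $p^*p'^*\rho$ for a twisted $\rho$ of suitable parity.

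\smallskip
\emph{Case $d\geq7$, with several cycles.}
An admissible pair $p$ inside a cycle $A$ is linked to a joining pair: take one side in $A\setminus p$ and one outside $A$. It remains to connect the joining pairs.

With at least three cycles, two disjoint joining pairs are linked unless they join the same two cycles. If $s'$ and $s''$ lie in one cycle, the joining pairs $\{s,s'\}$ and $\{s,s''\}$ are both linked to a pair that joins $\sigma_ts$ to a third cycle. These links connect all the joining pairs.

With two cycles we have $n\geq4$, so one cycle has at least six sides. Given two joining pairs, this cycle contains a pair at even distance that avoids both. That pair is admissible and is linked to both.

\smallskip
\emph{Case $d\geq7$, with one cycle.}
Here $n\geq5$, and there are at least twelve sides. A pair at odd distance is linked to a pair at even distance that has one side in each of its two arcs. A pair at even distance is linked to $P_j=\{j-1,j+1\}$ whenever $j-1,j,j+1$ lie in one of its arcs, and this happens for some $j$. In particular, $P_j$ is linked to $P_{j+3}$ and $P_{j+4}$. So all the pairs are connected.

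\smallskip
\emph{Case $d=6$, type $(3,0)$.}
The admissible pairs are the sixteen joining pairs. Given one of them, $p$, choose a good pair $p'$ of $\Sigma/p$ that lies in the octagon of $\Sigma$. Here and below, ``good'' refers to the parity that gives $q$ after inserting $p$. The system $\Sigma/p'$ has type $(2,0)$. By Move~\ref{move1}, the twelve joining pairs that avoid $p'$ all give the class $[p]$. Any two such sets of twelve pairs meet, so there is one class.

\smallskip
\emph{Case $d=6$, type $(2,1)$.}
Again the admissible pairs are the joining ones. Let $p'$ be one of the two pairs of opposite sides of the square. Then $\Sigma/p'$ has type $(2,0)$, so $p'$ defines one class by Move~\ref{move1}. A reflection of the square exchanges the two choices of $p'$ and changes the parity. Choose $p'$ so that the parity is $q$. Its class is $[p]$ for every joining pair $p$ that avoids $p'$.

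Let $p$ be any other joining pair. The octagon $\Sigma/p$ has five consecutive sides that come from the hexagon. They contain a good pair $p''$ at distance $2$, and $\Sigma/p''$ has type $(1,1)$. There, Move~\ref{move2} replaces $p$ by a joining pair that avoids $p'$.

\smallskip
\emph{Case $d=6$, type $(4)$.}
The admissible pairs are $P_j=\{j-1,j+1\}$ and $Q_j=\{j-2,j+2\}$, for $j\in\mathbb Z/10$. Every automorphism preserves $q$, and the automorphisms are transitive on the sides. So it is enough to prove that $[P_0]=[P_3]=[P_7]$, and that $[P_0]=[Q_j]$ for some $j$.

The octagon $\Sigma/P_0$ has sides $0,2,3,4,5,6,7,8$, in this order. By Move~\ref{move3} there are two possibilities. In the first, the pairs $\{2,4\}=P_3$, $\{6,8\}=P_7$ and $\{8,2\}=Q_0$ are good, and we are done. In the second, $\{2,6\}=Q_4$, $\{0,3\}$ and $\{7,0\}$ are good. The system $\Sigma/\{0,3\}$ has type $(2,0)$, and $P_0$ and $P_3$ are joining pairs in it. Move~\ref{move1} gives $[P_0]=[P_3]$. In the same way, $\{7,0\}$ gives $[P_0]=[P_7]$.
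\end{proof}

Let $\iota$ be a symmetry of a system $\Sigma$ with $2d-2$ sides. If $d\geq5$, each $\{s,\iota s\}$ is a pair, and $\iota$ induces a symmetry of $\Sigma/\{s,\iota s\}$. A permutation is \emph{symmetric} for $\iota$ if it is obtained from $K$ by inserting such pairs. An example is $H_d$.

\begin{lemma}\label{lem:sym}
For $d\geq4$, the permutations that are symmetric for $\iota$ lie in one class.
\end{lemma}

\begin{proof}
For $d=4$ this is Lemma~\ref{lem:K}. For $d\geq5$, each pair $\{s,\iota s\}$ defines one class, by induction. If $d=5$, Move~\ref{move2} allows us to replace $s$ by $\sigma_ts$. This suffices, since $\iota$ and $\sigma_t$ generate a transitive group. If $d\geq6$, any two such pairs occur together in a symmetric permutation.
\end{proof}

A class is \emph{hyperelliptic} if it is obtained from the class of a symmetric permutation by adding marked points, possibly none.

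\begin{proposition}\label{prop:dich}
Every cored class is hyperelliptic or nonhyperelliptic, and not both. A hyperelliptic class determines its symmetry.
\end{proposition}

\begin{proof}
We first prove the following claim. If $\rho$ is cored and has a marked point, and if inserting a letter $v$ leaves no marked point, then the resulting class is nonhyperelliptic.

By Lemma~\ref{lem:marked}, we may assume that the marked point is created by an extra letter $u$ along a core side. Keep only the core, $u$ and $v$. The letter $v$ must be inserted at one cusp of the marked point at least.

If it is inserted at both, it does not split the marked point into two, so the type is $(2,1)$. Deleting $u$ then gives type $(3)$. If it is inserted at only one, the type is $(4)$. Number the sides so that $v$ has sides $\{0,3\}$ and the former marked point is $\{1,2\}$. By Move~\ref{move1}, we may assume that $u$ has sides $\{2,4\}$. Deleting $u$ again gives type $(3)$. This proves the claim.

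Now let $\pi$ be cored, and suppose that its class is not nonhyperelliptic. By Lemma~\ref{lem:marked}, we may assume that $\pi$ has no marked point. By the claim, deleting extra letters one at a time never creates a marked point. Hence the core together with any single extra letter has type $(1,1)$.

This letter therefore lies at opposite cusps of the hexagon: $1$ and $6$, or $2$ and $5$, or $3$ and $4$. Only one choice of sign splits the hexagon. It is the unflipped one, since the half-turn of the table then gives a symmetry. Two extra letters at the same cusps must cross, for otherwise they would form a marked point once the others are deleted. So $\pi$ is invariant under the half-turn, which exchanges the two sides of each extra letter. Thus $\pi$ is symmetric.

It remains to separate the classes. By Lemmas~\ref{lem:marked} and~\ref{lem:sym}, a hyperelliptic class contains some $H_d$ with $\bar x$ replaced by a block. If $d$ is odd, the class determines $\iota$ by Proposition~\ref{prop:rigid}. A nontrivial rotation of one of the two cycles changes $\iota$. But it preserves every nonhyperelliptic class, by \eqref{eq:det} and Proposition~\ref{prop:twisted}. So the class is not nonhyperelliptic.

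If $d$ is even, the symmetry is unique. If the class were nonhyperelliptic, inserting one letter would give the same conclusion for $H_{d+1}$ with its block. We have just excluded this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
A reduced Rauzy class with flips defines a triple $(\Sigma,s,\C)$ up to isomorphism, where $s$ is the root and $\C$ is a class on $\Sigma$. By Proposition~\ref{prop:core}, the class $\C$ is cored. By Lemma~\ref{lem:side} and Proposition~\ref{prop:alt}, every triple with $\C$ cored arises from a Rauzy class that contains a cored permutation. By Proposition~\ref{prop:root}(2), the triple determines the Rauzy class.

We count the triples with Proposition~\ref{prop:dich}. The nonhyperelliptic classes require $n\geq3$, and correspond to the two parities. By \eqref{eq:det}, an automorphism that fixes $s$ can change the parity if and only if one of $k_1,\dots,k_m$ is odd. The hyperelliptic classes correspond to the symmetries of the union of the cycles of positive degree. For given data they yield one triple, since $(\Sigma,s,\iota)$ is unique up to isomorphism.
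\end{proof}

\subsection{The monodromy group}

\begin{proof}[Proof of Theorem~\ref{MT}]
We have just seen that $R$ contains a cored permutation. By Proposition~\ref{prop:alt}, its group $G$ contains the alternating group.

Let $(\Sigma,s,\C)$ be the triple of $R$, and let $\Gamma$ be the group of automorphisms of $\Sigma$ that fix $s$ and preserve $\C$. By Proposition~\ref{prop:root}(2), these are exactly the automorphisms induced by closed Rauzy paths. By Lemma~\ref{lem:sign}(1), the group $G$ is symmetric if and only if $\delta_t$ is nontrivial on $\Gamma$. Note that $\Gamma$ fixes the cycle of $s$ pointwise.

Suppose that $k_1,\dots,k_m$ are distinct and congruent to $2$ modulo $4$. Then $\Gamma$ preserves each cycle, and $\delta_t$ is trivial on it by \eqref{eq:det}. Suppose next that $R$ contains $H_d$. Then $\Gamma$ commutes with $\iota$, so $\Gamma$ is trivial. In both cases $\varepsilon=\frac12$.

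Assume that we are in neither case. If $\C$ is nonhyperelliptic, use one of the following automorphisms of the cycles that do not contain $s$:
\begin{itemize}
\item the rotation $i\mapsto i+2$ of a cycle of odd degree;
\item a reflection of a cycle whose degree is divisible by $4$;
\item an involution that exchanges two cycles of the same even degree.
\end{itemize}
At least one of them exists. By \eqref{eq:det}, it has $\delta_t=-1$ and preserves the parity. It lies in $\Gamma$ by Proposition~\ref{prop:twisted}.

If $\C$ is hyperelliptic, it has a marked point, since $H_d\notin R$. If some marked point does not contain $s$, its reflection lies in $\Gamma$ and has $\delta_t=-1$. Otherwise the data are $(0;n)$ or $(0;k,k)$, and $\Gamma$ consists of the automorphisms of the other cycles that commute with $\iota$.

For $(0;n)$, our assumption says that $4$ divides $n$, and we use a reflection. For $(0;k,k)$ with $k$ odd, we use a reflection $g$ of one cycle together with $\iota g\iota$ on the other. The determinant on $E_t$ is $\delta_t(g)\delta_b(g)=-1$. For $k$ even, we compose $\iota$ with the antipodal maps of the two cycles. This is an involutive automorphism that commutes with $\iota$ and exchanges the cycles, so $\delta_t=-1$. In all these cases $\varepsilon=1$.
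\end{proof}

\begin{remark}\label{rem:weak}
In \cite{ST}, the name Rauzy class is given to the connected components of the graph of irreducible permutations. Suppose that a component of the undirected graph contains a class $R$ as in Theorem~\ref{MT}, with $H_d\notin R$. Then its labeled covering has the same degree $\varepsilon\,d!$. Indeed, the group can only grow, and Lemma~\ref{lem:sign}(1) also holds for undirected paths.
\end{remark}

\end{document}
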